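\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1.1in]{geometry}
\setlist[enumerate,1]{label=\upshape(\roman*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Decompositions into unbalanced 3-chromatic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Granet, Horsley and Santrio determined the fractional decomposition threshold of the triangle with edge weights $a\geq b\geq c$ when $c\geq\frac{b(a+b)}{3a-b}$, and showed that the discharging rules they use can go no further. We introduce rules based on codegrees, and determine this threshold whenever $a\geq5c$, or $a\geq\frac73b$, or the known lower bound is at most $\frac7{12}$. This includes the first determined cases in which the bipartite construction is not extremal. We deduce the approximate decomposition thresholds of many 3-chromatic graphs, including each complete tripartite graph whose largest part is at least five times as large as its smallest. Some of these thresholds are irrational.
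\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a graph and $\eta>0$. An \emph{$\eta$-approximate $F$-decomposition} of an $n$-vertex graph $G$ is a set of edge-disjoint copies of $F$ in $G$ that leaves at most $\eta n^2$ edges uncovered. Let $\delta_F^\eta$ be the infimum of those $\delta$ for which every sufficiently large $n$-vertex graph with minimum degree at least $\delta n$ has such a decomposition. The \emph{approximate $F$-decomposition threshold} is $\delta_F^{0+}\coloneqq\sup_{\eta>0}\delta_F^\eta$. For reals $a\geq b\geq c>0$, put
\[
B(a,b,c)\coloneqq\frac12+\frac{c}{2(a+b)},\qquad
U(a,b,c)\coloneqq\frac14\left(3-\sqrt{\frac{2a-b-c}{2a+b+c}}\right),
\]
and let $M(a,b,c)$ be the larger of the two. We omit the arguments when they are clear.

Our main application is to complete tripartite graphs.

\begin{theorem}\label{T:multi}
Let $n_1\geq n_2\geq n_3$ be positive integers with $n_1\geq5n_3$ or $3n_2\geq7n_3$. Then $\delta^{0+}_{K_{n_1,n_2,n_3}}=M(n_1n_2,n_1n_3,n_2n_3)$.
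\end{theorem}

The case $K_{1,1,1}$ was settled by Delcourt and Postle \cite{DP} in their proof of Nash-Williams' conjecture. The results of Granet, Horsley and Santrio \cite{GHS} give the threshold when $n_1\leq n_2(3n_2-n_3)/(n_2+n_3)$, which forces $n_1<3n_2$. We deduce Theorem~\ref{T:multi} from a result on general 3-chromatic graphs. Call a triple $a\geq b\geq c>0$ \emph{skew} if
\[
a\geq5c\qquad\text{or}\qquad 3a\geq7b\qquad\text{or}\qquad M(a,b,c)\leq\tfrac7{12}.
\]

\begin{theorem}\label{T:approx}
Let $F$ be a $3$-chromatic graph with a $3$-colouring in which the three pairs of colour classes span $a\geq b\geq c$ edges. Suppose that $(a,b,c)$ is skew. Then
\begin{enumerate}
\item $\delta_F^{0+}\leq M$;
\item $\delta_F^{0+}=B$ if $B\geq U$ and at least $c$ edges must be deleted to make $F$ bipartite;
\item $\delta_F^{0+}=U$ if $U\geq B$ and $e(V_1,V_2)+e(V_3,V_4)\leq a$ whenever $V_1,\dots,V_4$ are the (possibly empty) classes of a $4$-colouring of $F$.
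\end{enumerate}
\end{theorem}

Here are two further consequences. For the first, the best previous upper bound was $\frac58+\frac1{8k}$ \cite{GHS}. The threshold is irrational for $k=6$, for example.

\begin{cor}\label{C:book}
For each $k\geq5$, we have $\delta^{0+}_{K_{k,1,1}}=\frac14\bigl(3-\sqrt{(k-1)/(3k+1)}\bigr)$.
\end{cor}

\begin{cor}\label{C:cone}
Let $k\geq\ell\geq1$ with $k\geq5$. Let $H$ be a bipartite graph with all degrees $k$ on one side and all degrees $\ell$ on the other, and form $F$ by adding a dominating vertex to $H$. Then $\delta_F^{0+}=M(k\ell,k,\ell)$.
\end{cor}

These results rest on a theorem about $T_{a,b,c}$, the triangle with edge weights $a$, $b$ and $c$. A \emph{fractional $T_{a,b,c}$-decomposition} of $G$ assigns nonnegative multipliers to the copies of $T_{a,b,c}$ in $G$ so that each edge of $G$ receives total weight $1$. Let $\delta^*_{T_{a,b,c}}$ be the infimum of those $\delta$ for which every sufficiently large $n$-vertex graph with minimum degree at least $\delta n$ has one.

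\begin{theorem}\label{T:weighted}
Let $(a,b,c)$ be skew.
\begin{enumerate}
\item Every $n$-vertex graph with minimum degree at least $Mn$ has a fractional $T_{a,b,c}$-decomposition.
\item $\delta^*_{T_{a,b,c}}=M$.
\end{enumerate}
\end{theorem}

Bryant, Dukes, Horsley, Maenhaut and Montgomery \cite{BDHMM} proved that $\delta^*_{T_{a,b,c}}\geq M$ for all triples. The best previous upper bound is $\frac12+\max\{\frac{c}{2(a+b)},\frac{b+c}{8a}\}$, from \cite{GHS}. The case $b=c$ was obtained independently by Hou, Hu and Wang \cite{HHW}, who ask for the threshold of every weighted triangle. This upper bound equals $M$ only when $c\geq\frac{b(a+b)}{3a-b}$, and in particular never when $U>B$. Theorem~\ref{T:weighted} closes the gap for all skew triples. We do not answer the question of \cite{HHW} in full; Section~\ref{S:conclusion} describes the triples that remain.

We use the `discharging in the dual' method of \cite{DP}. From that paper we also take the ideas of sharing charge proportionally, bounding the resulting reciprocals by linear functions, and treating the common neighbourhood of an edge separately. However, \cite[Lemma~5.1]{GHS} shows that the rules of \cite{DP} cannot prove Theorem~\ref{T:weighted}. In our rules, edges of large codegree are paid first, at a rate inversely proportional to their codegree (a weighting also used in \cite{BDHMM}). The other edges share what is left.

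\section{Preliminaries}

We pass from weighted triangles to graphs using the following special case of the condensation theorem.

\begin{theorem}[{\cite[Theorem 1.3]{BDHMM}}]\label{T:cond}
If $F$ has a $3$-colouring whose pairs of colour classes span $a,b,c>0$ edges, then $\delta_F^{0+}\leq\delta^*_{T_{a,b,c}}$.
\end{theorem}

The next result is needed only for the condition $3a\geq7b$.

\begin{theorem}[{\cite[Theorem 1.5]{GHS}}]\label{T:GHS}
If $a\geq b\geq c\geq\frac{b(a+b)}{3a-b}$, then every $n$-vertex graph with minimum degree at least $Bn$ has a fractional $T_{a,b,c}$-decomposition.
\end{theorem}

A \emph{charge assignment} to $G$ is a function $\phi:E(G)\to\mathbb R$. It is \emph{covered} if $a\phi(e_1)+b\phi(e_2)+c\phi(e_3)\geq0$ for every ordering $e_1,e_2,e_3$ of the edges of every triangle. Farkas' lemma gives the following.

\begin{lemma}[{\cite[Lemma 2.3]{GHS}}]\label{L:Farkas}
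A graph has a fractional $T_{a,b,c}$-decomposition if and only if all its covered charge assignments have nonnegative total charge.
\end{lemma}

Rearranging the definitions shows that, for $0<\eps\leq\frac12$,
\begin{equation}\label{E:BU}
B\leq\frac{1+\eps}2\iff\frac{a+b}c\geq\frac1\eps,\qquad
U\leq\frac{1+\eps}2\iff\frac a{b+c}\geq\frac{\eps^2+(1-\eps)^2}{4\eps(1-\eps)},
\end{equation}
and likewise with equalities. We recall the constructions of \cite{BDHMM}, with the charges used in \cite{GHS}.

\begin{lemma}\label{L:lower}
Let $\delta\in(\frac12,\frac34)$ be rational. For suitable arbitrarily large $n$, consider the following $n$-vertex graphs of minimum degree $\delta n$.
\begin{enumerate}
\item A $\delta n$-regular graph containing $K_{n/2,n/2}$, with charge $-\frac c{a+b}$ on the edges of this subgraph.
\item A complete $4$-partite graph with two parts of size $(1-\delta)n$ and two of size $(\delta-\frac12)n$, with charge $-\frac{b+c}a$ on the edges joining parts of equal size.
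\end{enumerate}
Give all other edges charge $1$. Both assignments are covered. The total charge is a fixed negative multiple of $n^2$ in \textup{(i)} if $\delta<B$, and in \textup{(ii)} if $\delta<U$.
\end{lemma}

\begin{proof}
A triangle has at most two negative edges in (i) and at most one in (ii), so both assignments are covered. With $\eps=2\delta-1$, the totals are $\frac14(\eps-\frac c{a+b})n^2$ and $\bigl(\eps(1-\eps)-\frac{b+c}{4a}(\eps^2+(1-\eps)^2)\bigr)n^2$. Now use \eqref{E:BU}.
\end{proof}

Lastly we need a weighted form of Mantel's theorem. For $p,q\geq0$, write
\[
\br{p,q}\coloneqq(\sqrt p+\sqrt q)^2=p+q+2\sqrt{pq}.
\]
This function is increasing, concave and homogeneous of degree one, and $\br{p+p',q}\geq\br{p,q}+p'$ for $p'\geq0$. If $p,q\geq p_0\geq0$, then $pq\geq p_0(p+q-p_0)$. Hence, for $p_0,q_0\geq0$,
\begin{equation}\label{E:spread}
p,q\geq p_0\ \text{ and }\ p+q\geq p_0+q_0\quad\Longrightarrow\quad\br{p,q}\geq\br{p_0,q_0}.
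\end{equation}
The next lemma is the usual degree-sum argument. Its case $\sigma\equiv1$ is the triangle-free case of the Motzkin--Straus theorem \cite{MS}.

\begin{lemma}\label{L:Mantel}
Let $R$ be a triangle-free graph whose vertices have positive masses $\nu_w$ with sum $m$. For any reals $\sigma_w\geq0$, we have $\sum_{wy\in E(R)}\nu_w\nu_y\br{\sigma_w,\sigma_y}\leq m\sum_w\nu_w\sigma_w$.
\end{lemma}

\begin{proof}
Let $m_w$ be the mass of the neighbourhood of $w$. For each edge $wy$ we have $m_w+m_y\leq m$, so $\br{\sigma_w,\sigma_y}\leq m(\sigma_w/m_w+\sigma_y/m_y)$ by Cauchy--Schwarz. Multiply by $\nu_w\nu_y$ and sum.
\end{proof}

\section{Claims on positive charge}\label{S:claims}

From now until the end of the proof of Lemma~\ref{L:small}, assume that $a\geq5c$ or $M\leq\frac7{12}$. Define
\begin{gather*}
\delta\coloneqq M,\qquad\eps\coloneqq2\delta-1,\qquad\beta\coloneqq1-\delta,\qquad x\coloneqq\frac{\eps}{1-\eps}=\frac\eps{2\beta},\\
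s\coloneqq\frac{1+x^2}{4x},\qquad\tau\coloneqq\frac1{2\eps}=\frac{1+x}{2x},\qquad\tau'\coloneqq\frac{a+b}{2c},\qquad\alpha\coloneqq\frac ac,\qquad t_0\coloneqq\frac\eps{(1-x)^2},\\
\mu\coloneqq\frac{\beta^2}{\eps s\delta}=\frac2{(1+2x)(1+x^2)},\qquad J_0\coloneqq\mu(\alpha-\tau),\qquad J\coloneqq\Bigl(1-\frac s\alpha\Bigr)J_0.
\end{gather*}
Note that $\delta=\beta+\eps$ and that $s$ decreases with $\eps$. At $\eps=\frac16,\frac15,\frac14$ we have $x=\frac15,\frac14,\frac13$ and $s=\frac{13}{10},\frac{17}{16},\frac56$, respectively.

\begin{lemma}\label{L:par}
The following hold.
\begin{enumerate}
\item $\eps\leq\frac14$, $a\geq s(b+c)$, $\alpha\geq\tau'\geq\tau\geq2s\geq\frac53$ and $\tau/s\leq\frac{12}5$.
\item $\eps\leq t_0\leq\frac94\eps\leq\frac9{16}$ and $2st_0=\beta+t_0\geq(3+2x)\eps$.
\item If $\eps>\frac16$, then $\alpha\geq5$ and $\tau'\geq2+\frac5{2s}$.
\item $J_0\geq\frac65$, $\mu\alpha\geq\frac{24}5$ and $J\geq\frac78$. If $\eps>\frac16$, then $J\geq2$.
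\end{enumerate}
\end{lemma}

\begin{proof}
If $a\geq5c$, then $a+b\geq6c$ and $a\geq\frac56(b+c)$, so $B\leq\frac7{12}$ and $U\leq\frac58$ by \eqref{E:BU}. Thus $\eps\leq\frac14$ under either hypothesis. Also \eqref{E:BU} gives $\tau'\geq\tau$ and $a\geq s(b+c)$. The rest of (i) follows from $x\leq\frac13$, as $\tau/s=2(1+x)/(1+x^2)$ is increasing there.

In (ii), only the last inequality needs comment. The function $(\beta+t_0)/\eps=\frac1{2x}+\frac1{(1-x)^2}$ is convex, and its tangent at $x=\frac13$ is $3+\frac94x$.

If $\eps>\frac16$, then $a\geq5c$ and $M=U$. So $b=a/s-c$, which gives (iii).

For (iv), first let $\eps\leq\frac16$. From $a\geq s(b+c)$ and $a+b\geq2\tau c$ we get $\alpha\geq\frac s{1+s}(2\tau+1)\geq\frac{13}{23}(2\tau+1)$. As $\tau\geq3$, this gives $\alpha-\tau\geq\frac{22}{23}$ and $\alpha\geq\frac{91}{23}$. Since $\mu\geq\frac{125}{91}$, we have $J_0\geq\frac{21}{16}$ and $\mu\alpha\geq5$. Moreover $\frac s\alpha\leq\frac{1+s}{2\tau+1}=\frac{1+4x+x^2}{4(1+2x)}\leq\frac13$, so $J\geq\frac78$.

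Now let $\eps>\frac16$. Then $\mu\alpha\geq5\mu\geq\frac{27}5$ and
\[
J_0\geq\mu(5-\tau)=\frac{9-1/x}{(1+2x)(1+x^2)}\geq2.74.
\]
The last step holds because $9-1/x-2.74(1+2x)(1+x^2)$ is concave, and is positive at $x=\frac15$ and $x=\frac13$. Finally $1-s/\alpha\geq0.74$, so $J\geq2$.
\end{proof}

Fix an $n$-vertex graph $G$ with minimum degree at least $\delta n$, and a covered charge assignment $\phi$ to $G$. We call edges \emph{negative} or \emph{nonnegative} according to their charges. No triangle has three negative edges. For a nonnegative edge $e$, let $T^-(e)$ be the set of negative edges that lie in a triangle with $e$.

We give each $f\in T^-(e)$ a \emph{share} $\pi(e,f)$. If $f$ is the only negative edge of its triangle with $e$, then $\pi(e,f)\coloneqq1$. If a triangle on $e$ has two negative edges, name them $f$ and $f'$ so that $|\phi(f)|\geq|\phi(f')|$, and put
\[
\pi(e,f')\coloneqq\tau'|\phi(f')|/\phi(e),\qquad\pi(e,f)\coloneqq1-\pi(e,f').
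\]
Since $\phi$ is covered, $0<\pi(e,f')\leq\frac12$. The \emph{claim} of $f$ on $e$ is $\cl(e,f)\coloneqq\pi(e,f)\phi(e)$. Multiplying $\phi$ by a positive constant does not change the shares. So, when studying one negative edge $f$, we may and will assume that $\phi(f)=-1$. We write $p_+\coloneqq\max\{p,0\}$.

\begin{lemma}\label{L:claims}
Let $f=uv$ have charge $-1$, and let $w$ be a common neighbour of $u$ and $v$.
\begin{enumerate}
\item If $\phi(vw)=-m<0$, then $\cl(uw,f)\geq\tau'+(\alpha-\tau')(1-m)_+\geq\tau+(\alpha-\tau)(1-m)_+$.
\item If $\phi(uw)\geq\phi(vw)\geq0$, then there is $\kappa\in[0,1]$ with $\min\{\phi(uw),\alpha\}=\kappa s+(1-\kappa)\alpha$, and $\phi(vw)\geq\kappa s$.
\end{enumerate}
In both cases, the claims of $f$ in the triangle $uvw$ total at least $2s$.
\end{lemma}

\begin{proof}
In (i), if $f$ plays the role of $f'$ above, then $m\geq1$ and its claim is $\tau'$. Otherwise $m\leq1$, and its claim is at least $(a+bm)/c-\tau'm=\tau'm+\alpha(1-m)$.

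In (ii), we have $b\phi(vw)+c\phi(uw)\geq a$. Hence $\phi(uw)\geq a/(b+c)\geq s$, so $\kappa$ exists. Also $b\phi(vw)\geq a-c\min\{\phi(uw),\alpha\}=\kappa(a-cs)\geq\kappa bs$. The last statement follows from $\alpha\geq\tau\geq2s$.
\end{proof}

\section{Discharging}

For an edge $e$, let $t(e)n$ be the number of triangles containing $e$, so that $t(e)\geq\eps$. Call a negative edge $f$ \emph{easy} if $t(f)\geq t_0$, and \emph{hard} otherwise. Put
\[
r(f)\coloneqq\frac1{2s\,t(f)}\ \text{ for easy $f$},\qquad\rho(f)\coloneqq\min\Bigl\{1,\frac3{10\,t(f)}\Bigr\}\ \text{ for hard $f$},
\]
and let $r$ and $\rho$ be zero on all other pairs of vertices. Each nonnegative edge $e$ applies two rules.
\begin{enumerate}[label=(R\arabic*)]
\item It sends $\frac1n\,r(f)\,\cl(e,f)$ to each easy $f\in T^-(e)$.
\item It sends $\frac1n\,\rho(f)\,\omega(e)\,\cl(e,f)$ to each hard $f\in T^-(e)$.
\end{enumerate}
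Here, if $T^-(e)$ contains a hard edge, the \emph{price} $\omega(e)$ is defined by
\begin{equation}\label{E:price}
\frac1n\sum_{f\in T^-(e)}\pi(e,f)\bigl(r(f)+\rho(f)\omega(e)\bigr)=1.
\end{equation}
For a vertex $y$, the \emph{load} $L(e,y)$ is the sum of the terms $\pi(e,f)(r(f)+\rho(f)\omega(e))$ with $f$ incident with $y$ and in the triangle formed by $e$ and $y$. It is zero if there is no such triangle. Thus $\frac1n\sum_yL(e,y)=1$.

\begin{lemma}\label{L:basic}
The following hold.
\begin{enumerate}
\item No nonnegative edge sends more than its charge.
\item Each easy edge $f$ has $r(f)\leq1/(\beta+t_0)$ and receives at least $|\phi(f)|$.
\item If $f\in T^-(e)$ is hard, then $\omega(e)\geq1/(\beta+t(f))$, and $L(e,y)\leq\omega(e)$ for all $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $f\in T^-(e)$, then $e$ and $f$ share a vertex, so $t(e)\leq\beta+t(f)$. The shares in each triangle sum to at most $1$, so the shares on $e$ total at most $t(e)n$. If $f$ is easy, then $2s\,t(f)\geq\beta+t(f)$ by Lemma~\ref{L:par}(ii), so $r(f)\leq1/(\beta+t(f))\leq1/t(e)$. Hence (R1) takes at most $\phi(e)$, and (i) follows from \eqref{E:price}. By Lemma~\ref{L:claims}, an easy edge receives at least $2s|\phi(f)|r(f)/n$ from each of its $t(f)n$ triangles. This proves (ii).

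In (iii) we have $t(e)<\beta+t_0$, so $r(f')<1/t(e)$ for every easy $f'$. Then \eqref{E:price} forces $\omega(e)\geq1/t(e)$, and both assertions follow.
\end{proof}

It remains to treat hard edges. Fix a hard edge $f=uv$ with $\phi(f)=-1$, and let $t\coloneqq t(f)$. Put $C\coloneqq N(u)\cap N(v)$, $D_u\coloneqq N(u)\setminus N(v)$ and $D_v\coloneqq N(v)\setminus N(u)$. Then $|D_u|,|D_v|\leq\beta n$ and $|D_u|+|D_v|\leq(1-t)n$. Partition $C$ into
\[
X\coloneqq\{w\in C:\phi(vw)<0\},\qquad Y\coloneqq\{w\in C:\phi(uw)<0\},\qquad Z\coloneqq C\setminus(X\cup Y).
\]
For $w\in Z$, let $\kappa_w$ be given by Lemma~\ref{L:claims}(ii), exchanging $u$ and $v$ if necessary. Let $R$ be the triangle-free graph of negative edges inside $C$. The sets $X$ and $Y$ are independent in $R$. If $w\in C$ and $uw$ is nonnegative, then
\begin{equation}\label{E:loads}
L(uw,y)=\begin{cases}
0&\text{if }y\notin C\cup(D_u\cap N(w)),\\
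r(wy)+\rho(wy)\omega(uw)&\text{if }y\in C\setminus Y,
\end{cases}
\end{equation}
and symmetrically for $vw$. We write $\E$ for the average over $C$. Let
\[
g(w)\coloneqq\cl(uw,f)\omega(uw)+\cl(vw,f)\omega(vw),
\]
where a term is omitted if its edge is negative. Then $f$ receives $\rho(f)\,t\,\E g$.

\begin{lemma}\label{L:large}
If $t>\frac3{10}$, then $f$ receives at least $1$.
\end{lemma}

\begin{proof}
We must show that $\frac3{10}\E g\geq1$. Since $t_0>\frac3{10}$, we have $\eps>0.18$ and so $s<\frac65$. Thus $\alpha\geq5$ and $\tau'>4.08$ by Lemma~\ref{L:par}(iii). Also $\beta+t\leq\beta+\frac94\eps\leq\frac{15}{16}$, so each price in $g$ is at least $\frac{16}{15}$. For $w\in X\cup Y$, Lemma~\ref{L:claims}(i) now gives $\frac3{10}g(w)\geq1.3\geq1+\frac t2$.

Let $q\coloneqq|Z|/n$ and $z\coloneqq t-q$. Take $w\in Z$, and suppose that it has $p_wn$ neighbours in $Z$ and $p'_wn$ neighbours in $X\cup Y$ in the graph $R$. Let $\Lambda_un$ and $\Lambda_vn$ be the numbers of vertices with nonzero load on $uw$ and $vw$. By \eqref{E:loads},
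\[
\Lambda_u+\Lambda_v\leq1-t+z+2p_w+p'_w.
\]
Lemma~\ref{L:basic}(iii) gives $\omega(uw)\geq1/\Lambda_u\geq4(1-\Lambda_u)$, and similarly for $vw$. Using Lemma~\ref{L:claims}(ii), $s\geq\frac56$ and $q\leq\frac9{16}$, we obtain
\[
\tfrac3{10}g(w)\geq\tfrac14\kappa_w\bigl(\omega(uw)+\omega(vw)\bigr)+\tfrac85(1-\kappa_w)\geq1+q-2p_w-p'_w.
\]

Suppose that $R$ has $m_1n^2$ edges inside $Z$ and $m_2n^2$ edges between $Z$ and $X\cup Y$. Apply Lemma~\ref{L:Mantel} with $\sigma\equiv1$, mass $\frac1n$ on $Z$ and mass $\frac1{4n}$ on $X\cup Y$. This gives $4m_1+m_2\leq(q+\frac z4)^2\leq q^2+\frac12zt$. Hence
\[
\tfrac3{10}\,t\,\E g\geq q(1+q)-4m_1-m_2+z\bigl(1+\tfrac t2\bigr)\geq t.\qedhere
\]
\end{proof}

The next lemma covers the edges at which both constructions in Lemma~\ref{L:lower} are tight. In construction (i), each vertex of $C$ supplies a claim of $\tau$ on one edge. In construction (ii), it supplies a claim of $s$ on each of two edges. We treat a general vertex as a mixture of these types, together with an excess.

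\begin{lemma}\label{L:small}
If $t\leq\frac3{10}$, then $f$ receives at least $1$.
\end{lemma}

\begin{proof}
Let $\gamma\coloneqq t/\eps$, so that $1\leq\gamma\leq\frac94$. Since $\rho(f)=1$, the edge $f$ receives $\eps\,\E(\gamma g)$.

Give each $w\in C$ a triple $(\kappa_w,\xi_w,\zeta_w)$ with sum $1$, as follows. It is $(0,1,0)$ on $X$ and $(0,0,1)$ on $Y$. For $w\in Z$, it is $(\kappa_w,1-\kappa_w,0)$ if $\phi(uw)\geq\phi(vw)$, and $(\kappa_w,0,1-\kappa_w)$ otherwise. By Lemma~\ref{L:claims}, the claims of $f$ on $uw$ and $vw$ are at least $\kappa_ws+\xi_w\tau$ and $\kappa_ws+\zeta_w\tau$. Let $\ex(w)$ be the total amount by which they exceed these bounds. Put $\bar\xi\coloneqq\E\xi$, $\bar\zeta\coloneqq\E\zeta$, $z\coloneqq\bar\xi+\bar\zeta$ and
\[
\omega_0\coloneqq\frac1{\beta+\eps z/2},\qquad\sigma_0\coloneqq\frac1{4\beta s\omega_0}.
\]
Then $2\leq\omega_0\leq1/\beta$, so $\sigma_0\geq\frac1{4s}$. Finally, put $d_u(w)\coloneqq|D_u\cap N(w)|/n$, define $d_v(w)$ likewise, and let
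\[
h_w\coloneqq2\beta-d_u(w)-d_v(w)\geq0,\qquad\theta_w\coloneqq\sigma_0+h_w/\eps,\qquad\sigma_w\coloneqq\kappa_w\theta_w+\mu\,\ex(w).
\]

\smallskip\noindent\textbf{Step 1: a linear bound on prices.}
Let $w\in C$ with $uw$ nonnegative, and let $d\in[d_u(w),\beta]$. Put
\[
j\coloneqq\E_y[(1-\zeta_y)\rho(wy)],\qquad\ell\coloneqq\E_y[(1-\zeta_y)r(wy)].
\]
All loads on $uw$ are at most $\omega(uw)$. So, for $y\in C$, \eqref{E:loads} gives
\[
L(uw,y)\leq\zeta_y\omega(uw)+(1-\zeta_y)\bigl(r(wy)+\rho(wy)\omega(uw)\bigr).
\]
It also follows that $t\,\E_yL(uw,y)\leq(t-\eps)\omega(uw)+\eps\,\E_yL(uw,y)$. Summing all loads, we obtain
\[
1\leq\omega(uw)(\Lambda+t-\eps)+\eps\ell,\qquad\text{where }\Lambda\coloneqq d+\eps\bar\zeta+\eps j.
\]
We have $\omega_0(t-\eps)/2\leq x(\gamma-1)\leq(\gamma-1)/3$. Since $1\leq\gamma\leq4$, the AM--GM inequality gives
\[
\omega_0(\Lambda+t-\eps)(2-\omega_0\Lambda)\leq\bigl(1+\tfrac{\gamma-1}3\bigr)^2\leq\gamma.
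\]
As $\eps\ell\leq\eps/(\beta+t_0)<1$, we deduce that $\gamma\,\omega(uw)\geq(1-\eps\ell)\,\omega_0(2-\omega_0\Lambda)$. Writing $K\coloneqq2\beta+\eps\bar\xi-d$, the right side equals $\omega_0^2(1-\eps\ell)(K-\eps j)$. Therefore
\begin{equation}\label{E:linear}
\gamma\,\omega(uw)\geq\omega_0^2\Bigl(K-\eps\,\E_y\bigl[(1-\zeta_y)(\rho(wy)+Kr(wy))\bigr]\Bigr).
\end{equation}
The same holds for $vw$, with $\xi$ and $\zeta$ exchanged.

\smallskip\noindent\textbf{Step 2: reduction to the edges of $R$.}
We bound the three parts of the claim on $uw$ separately, and treat $vw$ symmetrically.
\begin{itemize}
\item For the part $\kappa_ws$, use \eqref{E:linear} with $d=d_u(w)$. The values of $K$ for $uw$ and $vw$ sum to $2/\omega_0+h_w$, and each is at most $\delta+h_w$.
\item For the part $\xi_w\tau$, use \eqref{E:linear} with $d=\beta$. Here $K=\beta+\eps\bar\xi\leq\delta$.
\item For the excess, use $\gamma\,\omega(uw)\geq\gamma/(\beta+t)\geq1/\delta\geq\eps s\omega_0^2\mu$.
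\end{itemize}
Note that $2s\omega_0=\beta\omega_0/\eps+\eps s\omega_0^2\sigma_0$. Using $1-\zeta_y=\kappa_y+\xi_y$ and $1-\xi_y=\kappa_y+\zeta_y$, we get
\begin{equation}\label{E:vertex}
\gamma g(w)\geq\kappa_w\frac{\beta\omega_0}\eps+\tau\omega_0^2\bigl(\xi_w(\beta+\eps\bar\xi)+\zeta_w(\beta+\eps\bar\zeta)\bigr)+\eps s\omega_0^2\bigl(\sigma_w-\E_yk(w,y)\bigr),
\end{equation}
where, with $\rho=\rho(wy)$ and $r=r(wy)$,
\begin{align*}
k(w,y)\coloneqq{}&\kappa_w\kappa_y\bigl(2\rho+r(2/\omega_0+h_w)\bigr)+\kappa_w(1-\kappa_y)\bigl(\rho+r(\delta+h_w)\bigr)\\
&+\tfrac\tau s(\rho+\delta r)\bigl((1-\kappa_w)\kappa_y+\xi_w\xi_y+\zeta_w\zeta_y\bigr).
\end{align*}
Since $\bar\xi^2+\bar\zeta^2\geq z^2/2$, the first two terms on the right of \eqref{E:vertex} average to at least $(1-z)\beta\omega_0/\eps+z\tau\omega_0=1/\eps$. So it suffices to show that $\E_w\E_yk(w,y)\leq\E\sigma$. Now $k(w,y)=0$ unless $wy\in E(R)$. By Lemma~\ref{L:Mantel} with all masses $1/|C|$, it is enough to prove that
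\begin{equation}\label{E:goal}
k(w,y)+k(y,w)\leq\br{\sigma_w,\sigma_y}\qquad\text{for each }wy\in E(R).
\end{equation}

Fix $wy\in E(R)$, and put $t'\coloneqq t(wy)$ and $H\coloneqq h_w+h_y$. Counting common neighbours of $w$ and $y$ in $D_u\cup D_v$ gives
\begin{equation}\label{E:codeg}
t'\geq2\beta-H,\qquad t'\geq\beta-h_w,\qquad t'\geq\beta-h_y.
\end{equation}
For the first bound we used $|D_u\cup D_v|\leq2\beta n$, and for the others we used the minimum degree. Exactly one of $\rho$ and $r$ is nonzero, so $\rho+\delta r\leq1$ by Lemma~\ref{L:basic}(ii). As $\tau/s\leq\frac{12}5$, the left side of \eqref{E:goal} is at most
\begin{equation}\label{E:cost}
\kappa_w\kappa_yk_1+\kappa_w(1-\kappa_y)k_2(w)+(1-\kappa_w)\kappa_yk_2(y)+\tfrac{24}5(\xi_w\xi_y+\zeta_w\zeta_y),
\end{equation}
where $k_1\coloneqq4\rho+r(4/\omega_0+H)$ and $k_2(w)\coloneqq(1+\tau/s)(\rho+\delta r)+rh_w$.

\smallskip\noindent\textbf{Step 3: $k_1\leq\br{\theta_w,\theta_y}$.}
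Suppose first that $wy$ is easy. By \eqref{E:codeg} and $\omega_0\geq2$,
\[
\frac{4r}{\omega_0}=4\sigma_0\frac{2\beta}{t'}\leq4\sigma_0+\frac{4\sigma_0H}{t'}=4\sigma_0+\frac{2rH}{\beta\omega_0}\leq4\sigma_0+(2+2x)rH.
\]
Lemmas~\ref{L:par}(ii) and~\ref{L:basic}(ii) now give $k_1\leq4\sigma_0+H/\eps=\theta_w+\theta_y+2\sigma_0\leq\br{\theta_w,\theta_y}$.

Suppose next that $wy$ is hard and $\eps\leq\frac15$. By \eqref{E:codeg}, both $\theta_w$ and $\theta_y$ are at least
\[
\frac1{4s}+\frac{\beta-t_0}\eps=\frac x{1+x^2}+\frac1{2x}-\frac1{(1-x)^2}\geq0.45,
\]
since this function is decreasing for $x\leq\frac14$. Similarly $\theta_w+\theta_y\geq0.45+\beta/\eps\geq2.45$. By \eqref{E:spread}, $\br{\theta_w,\theta_y}\geq\br{0.45,2}>4\geq k_1$.

Finally, suppose that $wy$ is hard and $\eps>\frac15$. Then $\sigma_0\geq\frac4{17}$, $1/\eps\geq4$, $\beta\geq\frac38$ and $t'<\frac9{16}$. So \eqref{E:codeg} and \eqref{E:spread} give
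\[
\br{\theta_w,\theta_y}\geq\Phi(t')\coloneqq\bigl\langle\tfrac4{17}+(\tfrac32-4t')_+,\ \tfrac4{17}+\min\{\tfrac32,3-4t'\}\bigr\rangle.
\]
The function $\Phi$ is decreasing, and it is concave on $[\frac3{10},\frac38]$ and on $[\frac38,\frac9{16}]$. Meanwhile $k_1=\min\{4,\frac6{5t'}\}$ is constant for $t'\leq\frac3{10}$ and convex thereafter. So it is enough to check that
\[
\Phi(\tfrac3{10})>4.19>4,\qquad\Phi(\tfrac38)>3.24>\tfrac{16}5,\qquad\Phi(\tfrac9{16})>2.18>\tfrac{32}{15}.
\]

\smallskip\noindent\textbf{Step 4: $k_2(w)\leq\br{\theta_w,J}$, and likewise for $y$.}
Write $h\coloneqq h_w$. Since $rh\leq\frac h{3\eps}$, it suffices to show that
\[
\Psi(h)\coloneqq\bigl\langle\tfrac1{4s}+\tfrac{2h}{3\eps},J\bigr\rangle\geq(1+\tau/s)(\rho+\delta r).
\]
If $\eps>\frac16$, then $\Psi(h)\geq\br{\frac5{26},2}>\frac{17}5$, as required. So let $\eps\leq\frac16$. Then $1+\tau/s\leq3.31$ and $h_0\coloneqq\beta-t_0>0$. We have
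\[
\frac1{4s}+\frac{2h_0}{3\eps}=\frac x{1+x^2}+\frac1{3x}-\frac2{3(1-x)^2}\geq\frac45,
\]
since this function is decreasing for $x\leq\frac15$. Thus $\Psi(h_0)\geq\br{\frac45,\frac78}>3.31$, which settles the case $h\geq h_0$.

If $h<h_0$, then $wy$ is easy by \eqref{E:codeg}, and $\rho+\delta r\leq\frac\delta{2s(\beta-h)}$. This bound is convex in $h$ and is at most $1$ at $h_0$. As $\Psi$ is concave, it remains to check $h=0$. Using $s\geq\frac{13}{10}$ and $\delta/\beta\leq\frac75$, we have
\[
\Psi(0)\geq\frac{(1+\sqrt{7s/2}\,)^2}{4s}\geq\frac{9.8}{4s}\geq3.31\cdot\frac\delta{2s\beta}.
\]

\smallskip\noindent\textbf{Step 5: proof of \eqref{E:goal}.}
If neither $w$ nor $y$ is in $Z$, then one is in $X$ and the other is in $Y$, so \eqref{E:cost} is zero. Hence we may assume that $w\in Z$. By Lemma~\ref{L:claims}(ii), $\sigma_w\geq\kappa_w\theta_w+(1-\kappa_w)J_0$.

If $y\in Z$, then the same bound holds for $y$. By concavity, $\br{\sigma_w,\sigma_y}$ is at least
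\[
\kappa_w\kappa_y\br{\theta_w,\theta_y}+\kappa_w(1-\kappa_y)\br{\theta_w,J_0}+(1-\kappa_w)\kappa_y\br{J_0,\theta_y}+4(1-\kappa_w)(1-\kappa_y)J_0.
\]
This is at least \eqref{E:cost} by Steps 3 and 4, since $J_0\geq J$ and $4J_0\geq\frac{24}5$.

Otherwise, by symmetry, $y\in X$. Then \eqref{E:cost} equals $\kappa_wk_2(w)+\frac{24}5\xi_w$. By Lemma~\ref{L:claims}(ii), there is $\lambda\in[0,1]$ with
\[
\min\{\phi(vw),\alpha\}=\kappa_ws+(1-\kappa_w)\lambda\alpha.
\]
The edges $vy$ and $wy$ are both negative and $\phi$ is covered, so $|\phi(vy)|\leq\phi(vw)/\alpha$. Lemma~\ref{L:claims}(i) therefore gives
\[
\sigma_y\geq J_0\bigl(1-|\phi(vy)|\bigr)_+\geq\kappa_wJ+(1-\kappa_w)(1-\lambda)J_0.
\]
If $\xi_w=0$, then $\br{\sigma_w,\sigma_y}\geq\kappa_w\br{\theta_w,J}$, and Step 4 finishes the proof. If not, then $\xi_w=1-\kappa_w$, and $\phi(vw)$ contributes at least $\xi_w\lambda\alpha$ to $\ex(w)$. So $\sigma_w\geq\kappa_w\theta_w+\xi_w(J_0+\lambda\mu\alpha)$. By concavity, Step 4 and Lemma~\ref{L:par}(iv),
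\[
\br{\sigma_w,\sigma_y}\geq\kappa_w\br{\theta_w,J}+\xi_w\bigl(4(1-\lambda)J_0+\lambda\mu\alpha\bigr)\geq\kappa_wk_2(w)+\tfrac{24}5\xi_w.\qedhere
\]
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[\textbf{Proof of Theorem~\ref{T:weighted}}]
Suppose that $a\geq5c$ or $M\leq\frac7{12}$. By Lemmas~\ref{L:basic}, \ref{L:large} and~\ref{L:small}, every edge has nonnegative charge after discharging. The rules preserve the total charge, so (i) follows from Lemma~\ref{L:Farkas}.

Now suppose that $3a\geq7b$. By Theorem~\ref{T:GHS}, we may assume that $c<\frac{b(a+b)}{3a-b}$. Then $\frac c{a+b}<\frac b{3a-b}\leq\frac16$ and $\frac{b+c}a<\frac{4b}{3a-b}\leq\frac23$. So $M\leq\frac7{12}$ by \eqref{E:BU}, and the previous case applies. Part (ii) follows from (i) and Lemmas~\ref{L:Farkas} and~\ref{L:lower}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T:approx}}]
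Part (i) follows from Theorems~\ref{T:weighted} and~\ref{T:cond}. For (ii) and (iii), take a rational $\delta\in(\frac12,M)$, and let $G$ be given by Lemma~\ref{L:lower}(i) or (ii), respectively. A copy of $F$ in $G$ has at most $a+b$ negative edges in the first case, and at most $a$ in the second. Either way, its total charge is nonnegative. The total charge of $G$ is a fixed negative multiple of $n^2$, and each edge has charge at least $-2$. So, for some fixed $\eta>0$, every set of edge-disjoint copies of $F$ leaves more than $\eta n^2$ edges uncovered. Thus $\delta_F^{0+}\geq\delta$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T:multi} and Corollaries~\ref{C:book} and~\ref{C:cone}}]
Suppose that $F$ has $N>0$ triangles, and that each edge lies in at least $N/a$ and at most $N/c$ of them. Then at least $c$ edges must be deleted to destroy all triangles. In any $4$-colouring, each triangle has exactly one edge joining $V_1$ to $V_2$ or $V_3$ to $V_4$, so there are at most $a$ such edges. Hence Theorem~\ref{T:approx} gives $\delta_F^{0+}=M$ whenever $(a,b,c)$ is skew.

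For Theorem~\ref{T:multi}, take $(a,b,c)=(n_1n_2,n_1n_3,n_2n_3)$ and $N=n_1n_2n_3$. Corollary~\ref{C:book} is the case $n_2=n_3=1$, in which $U>\frac35>B$. For Corollary~\ref{C:cone}, take $N=e(H)$ and $(a,b,c)=(N,N/\ell,N/k)$.
\end{proof}

\section{Limitations of the method}

Steps 4 and 5 above rely on the excess $\alpha-\tau$. When $B\geq U$, this equals $\frac{a-b}{2c}$, so it vanishes when $a=b$. In that case the lower bound $B$ is also attained by a third family of graphs.

\begin{lemma}
Let $a=b\geq c$ and $\frac12<\delta<B$. Form $G$ by joining two disjoint copies of $K_{n/4,n/4}$ with any $(\delta-\frac14)n$-regular bipartite graph. Then $G$ is $\delta n$-regular and has no fractional $T_{a,b,c}$-decomposition.
\end{lemma}

\begin{proof}
Give charge $-1$ to the edges of the two copies, and charge $\frac a{a+c}$ to the others. Each triangle has exactly one negative edge, so this assignment is covered. Its total is $\bigl(\frac a{2(a+c)}(\delta-\frac14)-\frac18\bigr)n^2$, which is negative since $\delta<\frac12+\frac c{4a}$.
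\end{proof}

If $a=b$ and $c\geq(\sqrt3-1)a$, then $M=B$. A proof for this range would therefore have to be tight on all these graphs, whatever their codegrees. Our analysis is tailored to the two families in Lemma~\ref{L:lower}, and does not achieve this.

\section{Conclusion}\label{S:conclusion}

Theorem~\ref{T:weighted} and the results of \cite{GHS} together determine $\delta^*_{T_{a,b,c}}$ unless all of
\[
a<5c,\qquad3a<7b,\qquad M>\tfrac7{12},\qquad c<\frac{b(a+b)}{3a-b}
\]
hold. Of the four undetermined examples listed in \cite{GHS}, we have settled $T_{4,2,1}$, whose threshold is $\frac7{12}$. The triangles $T_{4,3,1}$, $T_{4,4,3}$ and $T_{2,2,1}$ remain open. The last of these corresponds to $K_{2,1,1}$. We expect the same formula to hold throughout, but have not been able to prove it.

\begin{conjecture}
For all $a\geq b\geq c>0$, we have $\delta^*_{T_{a,b,c}}=\max\{B(a,b,c),U(a,b,c)\}$.
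\end{conjecture}

By the proof of Theorem~\ref{T:multi}, this would give the approximate decomposition threshold of every complete tripartite graph. Passing to exact decompositions would further require absorption results like those proved for cycles in \cite{BKLO}.

\begin{thebibliography}{9}

\bibitem{BKLO} B.~Barber, D.~K\"uhn, A.~Lo and D.~Osthus, Edge-decompositions of graphs with high minimum degree, \emph{Adv. Math.} 288 (2016), 337--385.

\bibitem{BDHMM} D.~Bryant, P.~Dukes, D.~Horsley, B.~Maenhaut and R.~Montgomery, On decomposition thresholds for odd-length cycles and other tripartite graphs, \emph{J. Combin. Theory Ser. B} 180 (2026), 94--110.

\bibitem{DP} M.~Delcourt and L.~Postle, A proof of Nash-Williams' conjecture, arXiv:2606.11178 (2026).

\bibitem{GHS} B.~Granet, D.~Horsley and J.~N.~Santrio, A note on decompositions into 3-chromatic graphs, arXiv:2610.41266 (2026).

\bibitem{HHW} J.~Hou, C.~Hu and H.~Wang, On decomposition thresholds for odd cycles, arXiv:2610.23471 (2026).

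\bibitem{MS} T.~S.~Motzkin and E.~G.~Straus, Maxima for graphs and a new proof of a theorem of Tur\'an, \emph{Canad. J. Math.} 17 (1965), 533--540.

\end{thebibliography}

\end{document}
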